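\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\para}[1]{\smallskip\emph{#1.}}
\newcommand{\es}[2]{[#1{\leftarrow}#2]}
\newcommand{\sub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\hole}{\pl{\cdot}}
\newcommand{\unf}[1]{#1{\downarrow}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\nv}{\mathsf{nv}}
\newcommand{\av}{\mathsf{a}}
\newcommand{\uv}{\mathsf{u}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\toum}{\to_{\mathsf{um}}}
\newcommand{\toue}{\to_{\mathsf{ue}}}
\newcommand{\tound}{\to_{\mathsf{und}}}
\newcommand{\gv}{\mathsf{genVar}}
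\newcommand{\uabs}{\mathsf{uabs}}
\newcommand{\uin}{\mathsf{uinert}}
\newcommand{\unorm}{\mathsf{unorm}}
\newcommand{\MAX}{\mathsf{M_{AX}}}
\newcommand{\MHER}{\mathsf{M_{HER}}}
\newcommand{\EAXa}{\mathsf{E_{AX_1}}}
\newcommand{\EAXb}{\mathsf{E_{AX_2}}}
\newcommand{\ENA}{\mathsf{E_{NA}}}

\title{Useful Open Call-by-Need via Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Accattoli and Leberle's theorem that useful sharing is correct and complete for open call-by-need. We associate a word with every program, in such a way that explicit substitutions act as word morphisms and evaluation contexts correspond to first occurrences of letters. Completeness follows at once, together with a description of useful steps in terms of unfolding. So does determinism, after a necessary amendment to one clause of the original definition.
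\end{abstract}

\section{Introduction}

Lazy evaluation and useful sharing are two ways of avoiding work in the $\lambda$-calculus, and their combination is known for its heavy proofs. We show that, for open terms, most of the weight can be removed without redesigning the calculus. We first recall the setting and where the difficulty lies.

\para{Call-by-Need and Useful Sharing}
Call-by-need (CbNeed), due to Wadsworth \cite{W}, keeps arguments in an environment and evaluates them on demand, at most once. On open terms, the position of the next step depends on the free variables met so far. Balabonski et al.\ \cite{BBBK} handle this by indexing evaluation contexts with sets of variables. Useful sharing, due to Accattoli and Dal Lago \cite{ADL}, permits a substitution only if it helps to create a $\beta$-redex.

\para{Useful Open Call-by-Need}
Accattoli and Leberle \cite{AL} combine the two. Their calculus has thirteen rules for two families of evaluation contexts, each indexed by a set of applied and a set of unapplied variables. Their main result is that this definition is correct and complete. They also point out that it is unclear how to describe their useful steps through the unfolding of the environment, because unfolding may duplicate the hole of a context.

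\para{Difficulties}
Appending a substitution to a program can reactivate a variable that evaluation has already passed, and the evaluation context must then be rebuilt around that variable. In \cite{AL} this takes ten \emph{focusing} statements, several of them proved by mutual induction. Determinism takes a further analysis of pairs of context rules.

\para{This Paper}
The sets indexing a context forget the \emph{order} in which variables are met, and the focusing statements serve to recover it. We keep the order. The \emph{word} of a program lists the leaves of its unfolding from left to right, and each letter remembers the place in the program it comes from. Appending a substitution applies a morphism to the word. Focusing on a variable amounts to taking its first letter. A duplicated hole just gives several letters with the same origin.

\para{Outcome}
One induction on the environment (Theorem~\ref{thm:key}) characterizes both families of contexts, including their indices. We obtain the main results of \cite{AL}.
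\begin{itemize}
\item \emph{Correctness} (Theorem~\ref{thm:correct}): a useful substitution leads to a $\beta$-step after an exactly specified number of further substitutions, all with the same indices.
\item \emph{Completeness} (Theorem~\ref{thm:complete}): the normal programs are those described by the inductive predicates of \cite{AL}, and they unfold to normal terms. We also prove the converse: a program with a normal unfolding is normal.
\item \emph{Determinism} (Theorem~\ref{thm:step}): the only possible step is at the origin of the leftmost $\beta$-redex of the unfolding, abstraction bodies being ignored.
\end{itemize}
The third item needs a caveat. One clause of the arXiv version of \cite{AL} counts $x$ as unapplied in the context $x\hole$, and with that clause determinism is false (Sect.~\ref{sec:calc}). We prove correctness and completeness both for the literal definition and for its natural amendment, and determinism for the latter.

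\para{Related Work}
Reading usefulness off the unfolding, and tracing redexes of the unfolding back to the shared term, are ideas of Accattoli and Dal Lago \cite{ADL} for call-by-name. Accattoli and Sacerdoti Coen \cite{ASC} use unfoldings similarly for call-by-value. Presenting a word as a composition of morphisms is the standard notion of straight-line program, see Lohrey \cite{L}. From \cite{AL} we retain the idea of strengthening the induction by treating free variable occurrences alongside redexes. Our proof of correctness is a streamlined form of theirs; the new argument is the one for completeness and determinism.

Later simplifications concern other systems. Barenbaum, Kesner, and Milicich \cite{BKM,BKM2} define useful call-by-value inductively, with a flag for applied positions, and give it a quantitative type system. Accattoli and Wu \cite{AW} use a call-by-value calculus in which indirectly useful steps cannot be expressed. Biernacka, Charatonik, and Drab \cite{BCD} give a simple and efficient machine for strong CbNeed. We know of no earlier simplification of the proofs in \cite{AL}.

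\para{Proofs}
The body of the paper contains the definitions and statements, and the Appendix contains all the proofs. They use no result from the literature.

\section{Useful Open Call-by-Need}\label{sec:calc}

Here we recall the calculus, following Sect.~5 of the arXiv version of \cite{AL}.

\para{Grammars}
Programs are $\lambda$-terms paired with a list of explicit substitutions (ESs).
\[
\begin{array}{rl@{\qquad}rl}
\textsc{Terms} & t,u,s ::= x \mid v \mid tu & \textsc{Values} & v ::= \lambda x.t\\
\textsc{Environments} & e ::= \epsilon \mid e\es xt & \textsc{Programs} & p,q,r ::= (t,e)\\
\textsc{Inert terms} & i ::= x \mid i f & \textsc{Fireballs} & f ::= v \mid i
\end{array}
\]
We write $i^+$ for an inert term that is not a variable, and $\I$ for $\lambda z.z$. Fireballs are the terms with no $\beta$-redex outside abstractions; they are the normal terms of Open CbNeed.

We write $p\es xt$ for $p$ with an ES appended to its environment. This ES binds $x$ in $p$. By $\alpha$-renaming, the variables bound by ESs are always taken pairwise distinct and distinct from the free variables. The \emph{unfolding} of a program is given by capture-avoiding substitution:
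\[
\unf{(t,\epsilon)} := t, \qquad \unf{(p\es xt)} := (\unf p)\sub xt .
\]

\para{Occurrences and Contexts}
An \emph{occurrence} is always an occurrence of a subterm that is \emph{not under an abstraction}. Replacing an occurrence of $s$ in $p$ by a hole gives a \emph{program context} $P$, and we write $p=P\pl s$. The program $P\pl{t,\es xu}$ is $P\pl t$ with $\es xu$ inserted just after the component (main term or ES) containing the hole. We write $P(x)=v$ if $P$ contains the ES $\es xv$. There are three kinds of term contexts:
\[
T ::= \hole \mid Tt \mid tT, \qquad
H ::= \hole \mid Ht \mid iH, \qquad
H^@ ::= \hole t \mid H^@t \mid iH^@ .
\]
The \emph{applicative} contexts $H^@$ are exactly those of the form $H\pl{\hole t}$.

\para{Applied and Unapplied Variables}
An occurrence in a term is \emph{applied} if it is the left subterm of an application. The sets $\nv(t)$, $\av(t)$, and $\uv(t)$ contain the variables having an occurrence, an applied occurrence, and an unapplied occurrence in $t$, respectively. The sets of $(t,\epsilon)$ are those of $t$, and
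\begin{align*}
\nv(p\es xt) &:= \begin{cases}
\nv(p) & \text{if } x\notin\nv(p),\\
(\nv(p)\setminus\{x\})\cup\nv(t) & \text{otherwise;}\end{cases}\\
\av(p\es xt) &:= \begin{cases}
\av(p) & \text{if } x\notin\nv(p),\\
(\av(p)\setminus\{x\})\cup\{y\} & \text{if } x\in\nv(p),\ x\in\av(p), \text{ and } t \text{ is a variable } y,\\
(\av(p)\setminus\{x\})\cup\av(t) & \text{otherwise;}\end{cases}\\
\uv(p\es xt) &:= \begin{cases}
\uv(p) & \text{if } x\notin\uv(p), \text{ and } x\notin\nv(p) \text{ or } t \text{ is a variable},\\
(\uv(p)\setminus\{x\})\cup\uv(t) & \text{otherwise.}\end{cases}
\end{align*}
For contexts, both $\uv(\hole)$ and $\av(\hole)$ are empty, the sets of $Ht$ are those of $H$, and
\begin{equation}\label{eq:lit}
\uv(iH) := \uv(i)\cup\uv(H), \qquad \av(iH) := \av(i)\cup\av(H).
\end{equation}

\para{Evaluation Contexts}
There is a family $\E_{U,A}$ of \emph{multiplicative} contexts and a family $\E^@_{U,A}$ of \emph{exponential} contexts. We call the pair of sets of variables $(U,A)$ an \emph{index}. Five rules create a hole:
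\[
\begin{array}{lrcl}
\MAX & & & (H,\epsilon)\in\E_{\uv(H),\av(H)}\\[2pt]
\EAXa & & & (H^@,\epsilon)\in\E^@_{\uv(H^@),\av(H^@)}\\[2pt]
\MHER & P\in\E_{U,A},\ x\notin U\cup A &\Rightarrow& P\pl x\es xH\in\E_{U\cup\uv(H),\,A\cup\av(H)}\\[2pt]
\EAXb & P\in\E_{U,A},\ x\notin U\cup A &\Rightarrow& P\pl x\es x{H^@}\in\E^@_{U\cup\uv(H^@),\,A\cup\av(H^@)}\\[2pt]
\ENA & P\in\E^@_{U,A},\ x\notin A &\Rightarrow& P\pl x\es x\hole\in\E^@_{U\setminus\{x\},\,A}
\end{array}
\]
The other eight, which we call \emph{propagation rules}, are the following four for $\F=\E$ and for $\F=\E^@$. Here $X\sub xy$ is the set $X$ with $x$ renamed to $y$.
\[
\begin{array}{lrcl}
\mathsf{GC} & P\in\F_{U,A},\ x\notin U\cup A &\Rightarrow& P\es xt\in\F_{U,A}\\[2pt]
\mathsf{VAR} & P\in\F_{U,A},\ x\in U\cup A &\Rightarrow& P\es xy\in\F_{U\sub xy,\,A\sub xy}\\[2pt]
\mathsf{I} & P\in\F_{U,A},\ x\in U\cup A &\Rightarrow& P\es x{i^+}\in\F_{(U\setminus\{x\})\cup\uv(i^+),\,(A\setminus\{x\})\cup\av(i^+)}\\[2pt]
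\mathsf{U} & P\in\F_{U,A},\ x\in U\setminus A &\Rightarrow& P\es xv\in\F_{U\setminus\{x\},\,A}
\end{array}
\]

\para{Evaluation Rules}
The relation $\tound$ is the union of
\[
\begin{array}{rcll}
P\pl{(\lambda x.t)u} &\toum& P\pl{t,\es xu} & \text{if } P\in\E_{U,A},\\
P\pl x &\toue& P\pl v & \text{if } P\in\E^@_{U,A} \text{ and } P(x)=v.
\end{array}
\]
We say that a step is \emph{at} the occurrence filling the hole of $P$.

\para{Normal Form Predicates}
Three predicates are defined inductively. The axioms are $\gv_x(x,\epsilon)$, $\uabs(v,\epsilon)$, and $\uin(i^+,\epsilon)$. The rules are:
\begin{itemize}
\item If $\gv_x(p)$, then $\gv_y(p\es xy)$, $\uabs(p\es xv)$, and $\uin(p\es x{i^+})$. Moreover, $\gv_x(p\es zt)$ for $z\neq x$.
\item If $\uabs(p)$, then $\uabs(p\es xt)$.
\item If $\uin(p)$, then $\uin(p\es xt)$ provided that $x\notin\nv(p)$, or $x\in\nv(p)$ and $t$ is inert, or $x\in\uv(p)\setminus\av(p)$ and $t$ is a value.
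\end{itemize}
We write $\unorm(p)$ if one of these predicates holds of $p$.

\para{A Clause to Amend}
We call the system just defined the \emph{literal} calculus. By \eqref{eq:lit}, it counts $x$ as unapplied in $x\hole$. Rules $\MAX$ and $\mathsf U$ then give $(x\hole,\es x\I)\in\E_{\emptyset,\emptyset}$, while $\EAXa$ and $\mathsf{GC}$ give $(\hole(\I\I),\es x\I)\in\E^@_{\emptyset,\emptyset}$. So one program has two distinct reducts:
\[
(x(\I\I),\es x\I)\toum(xz,\es z\I\es x\I), \qquad
(x(\I\I),\es x\I)\toue(\I(\I\I),\es x\I).
\]
The \emph{amended} calculus uses \eqref{eq:lit} only when $i$ is not a variable, and otherwise sets
\begin{equation}\label{eq:am}
\uv(xH):=\uv(H), \qquad \av(xH):=\{x\}\cup\av(H),
\end{equation}
as is already done for terms. Nothing else changes. Every statement that depends on this choice names the calculus it concerns.

\section{The Word of a Program}\label{sec:words}

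\para{Letters}
The alphabet has two letters $x$ and $x^@$ for each variable $x$, and one more letter $\bullet$, standing for an applied abstraction. The letters $x^@$ and $\bullet$ are called \emph{applied}. We write $[\alpha]$ for the set of letters of a word $\alpha$. A word or set of letters is \emph{clean} if it does not contain $\bullet$, and it \emph{mentions} $x$ if it contains $x$ or $x^@$.

We identify an index $(U,A)$ with the clean set $S=U\cup\{x^@\mid x\in A\}$, and write $\E_S$ and $\E^@_S$ accordingly. We write $S(H)$ for the index $(\uv(H),\av(H))$.

\para{Words}
A term has a word $w(t)$, and a word $w^@(t)$ to be used when it is applied:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
w(x):=x & w(v):=\varepsilon & w(tu):=w^@(t)\,w(u)\\
w^@(x):=x^@ & w^@(v):=\bullet & w^@(tu):=w^@(t)\,w(u)
\end{array}
\]
Here $\varepsilon$ is the empty word. The word of a program is $w(p):=w(\unf p)$. Its letters $\bullet$ correspond, from left to right, to the $\beta$-redexes of $\unf p$ outside abstractions. The word may be exponentially long, which is harmless since it is only used in proofs.

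\para{Substitutions as Morphisms}
The \emph{morphism of} $\es xt$ is the word morphism $\sigma$ given by
\[
\sigma(x):=w(t), \qquad \sigma(x^@):=w^@(t),
\]
and fixing every other letter. For a set $S$ of letters, $\sigma(S)$ is the set of letters occurring in the images of its elements. Thus $[\sigma(\alpha)]=\sigma([\alpha])$.

\begin{lemma}[Properties of words]\label{l:words}\hfill
\begin{enumerate}
\item \emph{Fireballs}: $w(t)$ is clean iff $t$ is a fireball, and $w^@(t)$ is clean iff $t$ is inert.
\item \emph{Substitution}: $w(p\es xt)=\sigma(w(p))$, where $\sigma$ is the morphism of $\es xt$.
\item \emph{Variables}: $y\in\uv(p)$ iff $w(p)$ contains $y$; $y\in\av(p)$ iff $w(p)$ contains $y^@$; and $y\in\nv(p)$ iff $w(p)$ mentions $y$. The same holds for terms.
\end{enumerate}
\end{lemma}

The propagation rules now collapse into one: apply $\sigma$ to the index, provided that no $\bullet$ appears.

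\begin{lemma}[Propagation]\label{l:prop}
Let $S$ be an index and $\sigma$ the morphism of $\es xt$. Then $\sigma(S)$ is clean iff one of the following holds:
\begin{enumerate}
\item[(a)] $S$ does not mention $x$;
\item[(b)] $S$ mentions $x$ and $t$ is inert;
\item[(c)] $x\in S$, $x^@\notin S$, and $t$ is a value.
\end{enumerate}
Moreover, a propagation rule can append $\es xt$ to a context of index $S$ iff $\sigma(S)$ is clean, and the resulting index is $\sigma(S)$.
\end{lemma}

\section{Evaluation Contexts as First Letters}\label{sec:ctx}

\para{Origins}
From now on, a letter of a word means a letter at a given position. We assign to each letter of $w(p)$ an occurrence of $p$, its \emph{origin}.

In the word of a term, a letter $y$ or $y^@$ has as origin the variable occurrence it records. A letter $\bullet$ has as origin the $\beta$-redex $vu$ whose abstraction it records. This defines origins for programs $(t,\epsilon)$.

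The word of $q\es xt$ is obtained from $w(q)$ by replacing each $x$ by a \emph{block} $w(t)$, and each $x^@$ by a block $w^@(t)$. Origins are assigned as follows.
\begin{itemize}
\item Letters that are not replaced keep their origin.
\item If $t$ is not a value, then $w^@(t)$ is $w(t)$, except that $y$ becomes $y^@$ when $t=y$. The letters of each block have their origins in the content $t$ of the ES, as in $w(t)$.
\item If $t$ is a value, then each $x$ is erased and each $x^@$ becomes a $\bullet$. This $\bullet$ keeps the origin of the $x^@$.
\end{itemize}
Call \emph{candidate} an occurrence that is a $\beta$-redex, or a variable bound by an ES to a value. The definition evidently maintains the following invariant:
\begin{equation}\label{eq:orig}
\begin{array}{l}
\text{the origin of a letter $y$ or $y^@$ is a free occurrence of $y$,}\\
\text{and the origin of a letter $\bullet$ is a candidate.}
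\end{array}
\end{equation}

For example, the word of $(yx(xz),\es x{x'}\es{x'}\I)$ is computed as
\[
y^@\,x\,x^@\,z \quad\longmapsto\quad y^@\,x'\,x'^@\,z \quad\longmapsto\quad y^@\bullet z .
\]
The origin of both $x'$ and $x'^@$, and hence of $\bullet$, is the occurrence of $x'$ in the first ES. This is indeed where the next useful step takes place.

\begin{definition}[Reached occurrences]
Let $o$ be an occurrence of $p$ and $S$ an index.
\begin{enumerate}
\item $o$ is \emph{reached with past $S$} if $w(p)=\alpha\ell\beta$, where $\ell$ is the first letter of origin $o$, the word $\alpha$ is clean, and $S=[\alpha]$.
\item $o$ is \emph{$@$-reached with past $S$} if $w(p)=\alpha\ell\beta$, where $\ell$ is the first \emph{applied} letter of origin $o$, the word $\alpha$ is clean, and $S$ is the set of the letters of $\alpha$ whose origin is not $o$.
\end{enumerate}
\end{definition}

These two notions describe the two families of contexts. We begin with terms.

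\begin{lemma}[Term contexts]\label{l:term}
Let $t=T\pl s$, where $s$ is a variable or a $\beta$-redex, and let $o$ be this occurrence of $s$.
\begin{enumerate}
\item \emph{Letter}: exactly one letter of $w(t)$ has origin $o$. If $s$ is a variable, this letter is applied iff $o$ is applied.
\item \emph{Prefix}: the word $\gamma(T)$ preceding this letter is clean iff $T$ is a context $H$. In that case $[\gamma(T)]=S(T)$ in the amended calculus.
\end{enumerate}
\end{lemma}

\begin{theorem}[Characterization of evaluation contexts]\label{thm:key}
Let $p=P\pl s$, let $o$ be this occurrence of $s$, and let $S$ be an index. In the amended calculus:
\begin{enumerate}
\item \emph{Multiplicative}: if $o$ is a $\beta$-redex or a free variable, then $P\in\E_S$ iff $o$ is reached with past $S$.
\item \emph{Exponential}: if $o$ is a variable, either free or bound to a value, then $P\in\E^@_S$ iff $o$ is $@$-reached with past $S$.
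\end{enumerate}
\end{theorem}

An auxiliary proposition of \cite{AL}, which we do not need, comes as a by-product.

\begin{corollary}[Exponential contexts are multiplicative]\label{c:expmult}
In the amended calculus, if $P\in\E^@_S$ then $P\in\E_{S'}$ for some $S'\subseteq S$.
\end{corollary}

This statement also requires the amendment. In the literal calculus, $(yx(xz),\es x\hole)$ has exponential index $(\emptyset,\{y\})$, but its only multiplicative index is $(\{y\},\emptyset)$.

\section{Correctness and Completeness}\label{sec:main}

\para{Determinism}
Applied to candidates, Theorem~\ref{thm:key} describes useful evaluation with no mention of evaluation contexts.

\begin{theorem}[Useful steps via unfolding]\label{thm:step}
In the amended calculus, $p$ has a step at the occurrence $o$ iff $o$ is the origin of the first $\bullet$ of $w(p)$. In particular, $\tound$ is deterministic.
\end{theorem}

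\para{Correctness}
An exponential step puts a value in the hole of an exponential context. The value then travels back through the instances of $\ENA$ until it is applied.

\begin{theorem}[Correctness]\label{thm:correct}
In either calculus, let $P\pl x\toue P\pl v$, where $P\in\E^@_{U,A}$ has a derivation with $k$ instances of $\ENA$. Then $P\pl v\toue^k\toum r$ for some $r$. The contexts of these $k$ exponential steps are in $\E^@_{U,A}$, and the context of the multiplicative step is in $\E_{U,A}$.
\end{theorem}

\para{Completeness}
The normal form predicates say exactly what the unfolding looks like.

\begin{proposition}[Predicates and unfolding]\label{p:pred}
For every program $p$:
\begin{enumerate}
\item $\gv_y(p)$ iff $\unf p=y$;
\item $\uabs(p)$ iff $\unf p$ is a value;
\item $\uin(p)$ iff $\unf p$ is a non-variable inert term.
\end{enumerate}
In particular, the three predicates are mutually exclusive.
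\end{proposition}

\begin{theorem}[Completeness]\label{thm:complete}
In either calculus, the following are equivalent:
\begin{enumerate}
\item $p$ is $\tound$-normal;
\item $w(p)$ is clean;
\item $\unf p$ is a fireball, that is, a normal term of Open CbNeed;
\item $\unorm(p)$.
\end{enumerate}
\end{theorem}

\appendix

\section{Proofs of Sect.~\ref{sec:words} (The Word of a Program)}

\begin{proof}[Proof of Lemma~\ref{l:words}]\hfill
\begin{enumerate}
\item \emph{Fireballs}: by induction on the term. Variables and values are immediate. Both words of $tu$ equal $w^@(t)w(u)$. By the induction hypothesis (i.h.), this word is clean iff $t$ is inert and $u$ is a fireball, that is, iff $tu$ is inert. An application is a fireball iff it is inert.

\item \emph{Substitution}: we show $w(s\sub xt)=\sigma(w(s))$ and $w^@(s\sub xt)=\sigma(w^@(s))$ by induction on $s$, and then take $s=\unf p$. For $s=x$ this is the definition of $\sigma$. Other variables are unchanged and values remain values, while $\sigma$ fixes their words. Applications follow from the i.h., since $\sigma$ is a morphism.

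\item \emph{Variables}: for terms this is immediate. For programs, use induction on the environment and compare $w(p)$ with $w(p\es xt)=\sigma(w(p))$. If $x\notin\nv(p)$, nothing changes. Otherwise the letters $x$ and $x^@$ are removed. If $t$ is not a variable, the variable letters added are those of $w(t)$. If $t=y$, then $y$ is added when $x\in\uv(p)$, and $y^@$ is added when $x\in\av(p)$. These are the clauses defining the three sets.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:prop}]
If $S$ does not mention $x$, then $\sigma(S)=S$. Otherwise apply Lemma~\ref{l:words}.1. When $x^@\in S$, the set $\sigma(S)$ is clean iff $t$ is inert. When $x\in S$ and $x^@\notin S$, it is clean iff $t$ is a fireball. This proves the first claim.

Case (a) is the condition of $\mathsf{GC}$, case (b) that of $\mathsf{VAR}$ or $\mathsf I$, and case (c) that of $\mathsf U$. In these four situations, respectively, $\sigma$ leaves $S$ unchanged, renames $x$ to $y$, replaces $x$ and $x^@$ by the letters of $w(i^+)$, or erases $x$. The letters of $w(i^+)$ form the index $(\uv(i^+),\av(i^+))$ by Lemma~\ref{l:words}.3. So $\sigma(S)$ is always the index in the conclusion of the rule.
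\end{proof}

\section{Proofs of Sect.~\ref{sec:ctx} (Evaluation Contexts as First Letters)}

\begin{proof}[Proof of Lemma~\ref{l:term}]
The first point is the definition of origins. For the second, the definition of words gives
\[
\gamma(\hole)=\varepsilon, \qquad \gamma(Tu)=\gamma(T), \qquad \gamma(uT)=w^@(u)\,\gamma(T).
\]
By Lemma~\ref{l:words}.1, $w^@(u)$ is clean iff $u$ is inert. So $\gamma(T)$ is clean iff $T$ is generated by the grammar of $H$. Finally, $[w^@(x)]=\{x^@\}$ and $[w^@(i^+)]$ is the index $(\uv(i^+),\av(i^+))$, in agreement with \eqref{eq:am} and \eqref{eq:lit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We prove both points together, by induction on the length of the environment of $p$. Words in parentheses refer to point 2. If the environment is empty, only $\MAX$ (resp.\ $\EAXa$) can derive $P$, and the claim is Lemma~\ref{l:term}.

Let $p=q\es xt$ and let $\sigma$ be the morphism of $\es xt$, so that $w(p)=\sigma(w(q))$. There are three cases.

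\para{Case 1: $o$ lies in $q$}
Then $P=Q\es xt$ and $q=Q\pl s$, and $o$ satisfies the hypothesis of the same point in $q$. Only propagation rules can derive $P$. By Lemma~\ref{l:prop}, $P$ has index $S$ iff $Q$ has, in the same family, an index $S'$ with $\sigma(S')=S$. By the i.h., it suffices to show:
\begin{center}
$o$ is ($@$-)reached in $p$ with past $S$ iff\\
$o$ is ($@$-)reached in $q$ with a past $S'$ such that $\sigma(S')=S$.
\end{center}

The letters of origin $o$ in $w(p)$ all come from letters of origin $o$ in $w(q)$. By \eqref{eq:orig}, $\sigma$ fixes the latter unless $o$ is an occurrence of $x$. That can happen only in point 2, with $t$ a value. Then $\sigma$ erases the unapplied ones, and turns each applied one into a $\bullet$ of origin $o$.

Hence $w(q)$ has an (applied) letter of origin $o$ iff $w(p)$ has one. If $\alpha$ precedes the first such letter in $w(q)$, then $\sigma(\alpha)$ precedes the first one in $w(p)$.

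Let $S'$ be the set of the letters of $\alpha$ whose origin is not $o$. The letters of $\sigma(\alpha)$ whose origin is not $o$ form the set $\sigma(S')$. The remaining letters of $\alpha$, which exist only in point 2, are unapplied and are fixed or erased. So $\sigma(\alpha)$ is clean iff $\sigma(S')$ is clean. In that case $\alpha$ is clean too, since $\sigma$ fixes $\bullet$. The displayed equivalence follows.

\para{Case 2: $o$ lies in $t$, and in point 2 it is not the whole of $t$}
Then $t=T\pl s$ and $P=q\es xT$. Only $\MHER$ (resp.\ $\EAXb$) can derive $P$.

By Lemma~\ref{l:term}.1, every block contains exactly one letter of origin $o$, and no letter outside the blocks has this origin. In point 2, $t$ is an application, so all blocks are equal. In both points, therefore, the first (applied) letter of origin $o$, if there is one, lies in the first block.

The first block replaces the first letter of $w(q)$ among $x$ and $x^@$. If $\alpha$ precedes that letter, then $\sigma(\alpha)=\alpha$, and so $\alpha\,\gamma(T)$ precedes the first letter of origin $o$ in $w(p)$. By Lemma~\ref{l:term}, $o$ is ($@$-)reached with past $S$ iff $T$ is a context $H$ (resp.\ $H^@$) and $S=S'\cup S(T)$ for some $S'$ such that
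\begin{center}
$w(q)$ mentions $x$, and the word before its first $x$ or $x^@$\\
is clean and has $S'$ as its set of letters.
\end{center}
By \eqref{eq:orig}, the letters $x$ and $x^@$ of $w(q)$ are exactly those whose origin is a free occurrence of $x$. So the displayed condition says that some free occurrence of $x$ in $q$ is reached with past $S'$, and that $S'$ does not mention $x$. By point 1 of the i.h., this means that $q=Q\pl x$ for some $Q\in\E_{S'}$, with $S'$ not mentioning $x$. These are the premises of the rule, whose conclusion has index $S'\cup S(T)$.

\para{Case 3: point 2, and $o$ is the whole of $t$}
Then $t$ is a variable $y$ and $P=q\es x\hole$. Only $\ENA$ can derive $P$.

The morphism $\sigma$ turns $x$ and $x^@$ into $y$ and $y^@$, and these are all the letters of origin $o$. So $o$ is $@$-reached with past $S$ iff
\begin{center}
$w(q)$ contains $x^@$, the word $\alpha$ before its first $x^@$ is clean, and $S=[\alpha]\setminus\{x\}$.
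\end{center}
By \eqref{eq:orig}, this says that some free occurrence of $x$ in $q$ is $@$-reached with a past $S'$ such that $x^@\notin S'$ and $S=S'\setminus\{x\}$. Indeed, that occurrence is the origin of the first $x^@$, and its past differs from $[\alpha]$ at most by the letter $x$. By point 2 of the i.h., this means that $q=Q\pl x$ for some $Q\in\E^@_{S'}$, with $x^@\notin S'$ and $S=S'\setminus\{x\}$. This is exactly rule $\ENA$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:expmult}]
Fill the hole of $P$ with a fresh variable. By Theorem~\ref{thm:key}.2, this occurrence is $@$-reached with past $S$. Its first letter comes no later than its first applied letter, so it is reached with a past $S'\subseteq S$. Apply Theorem~\ref{thm:key}.1.
\end{proof}

\section{Proofs of Sect.~\ref{sec:main} (Correctness and Completeness)}

\subsection{Determinism}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
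Either side of the equivalence implies that $o$ is a candidate, so assume that it is one. By \eqref{eq:orig}, every letter of origin $o$ is a $\bullet$. Thus $o$ is reached iff it is $@$-reached, iff it is the origin of the first $\bullet$. Apply Theorem~\ref{thm:key}, using point 1 if $o$ is a $\beta$-redex and point 2 if it is a variable. Determinism follows because the occurrence determines the reduct.
\end{proof}

\subsection{Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
Call \emph{$k$-run of index $S$} a sequence $\toue^k\toum$ all of whose contexts have index $S$. The propagation rules are the same for both families, and whether one applies depends only on the index and the ES. Runs can therefore be \emph{lifted}: if a propagation rule for $\es yt$ turns $S'$ into $S$, then appending $\es yt$ throughout a $k$-run of index $S'$ gives a $k$-run of index $S$.

We show that if $P\in\E^@_S$ has a derivation with $k$ instances of $\ENA$, then for \emph{every} value $v$ such that $P\pl v$ respects the naming convention, there is a $k$-run of index $S$ from $P\pl v$. We use induction on the derivation.
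\begin{itemize}
\item \emph{Rules $\EAXa$ and $\EAXb$}: here $k=0$. Write $H^@=H\pl{\hole u}$. In either calculus $S(H^@)=S(H)$. Replacing $H^@$ by $H$, and the last rule by $\MAX$ or $\MHER$, gives $P'\in\E_S$ with $P\pl v=P'\pl{vu}$. This program has a multiplicative step with context $P'$.
\item \emph{Propagation rules}: lift the run given by the i.h.
\item \emph{Rule $\ENA$}: here $P=Q\pl y\es y\hole$ with $Q\in\E^@_{S'}$, $y^@\notin S'$, and $S=S'\setminus\{y\}$. Rule $\mathsf U$ or $\mathsf{GC}$ for $\es yv$ turns $S'$ into $S$. Hence $Q\es yv\in\E^@_S$, and
\[
P\pl v=Q\pl y\es yv\ \toue\ Q\pl v\es yv .
\]
Continue by lifting the $(k-1)$-run from $Q\pl v$ given by the i.h.\qedhere
\end{itemize}
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Proposition~\ref{p:pred}]
By induction on the environment. The empty environment is covered by the three axioms. Let $p=q\es xt$ and $s=\unf q$, so that $\unf p=s\sub xt$. By the i.h., the shape of $s$ determines which predicate holds of $q$, and hence which rules can apply.
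\begin{itemize}
\item \emph{$s$ is $x$}: then $\unf p=t$. The rules with premise $\gv_x(q)$ give $\gv_y(p)$, $\uabs(p)$, or $\uin(p)$ exactly when $t$ is $y$, a value, or a non-variable inert term, respectively.
\item \emph{$s$ is a variable $y\neq x$, or a value}: then $\unf p$ is $y$, or a value. The only applicable rule gives $\gv_y(p)$, or $\uabs(p)$, respectively.
\item \emph{$s$ is an application}: then so is $\unf p$, and only the rules with premise $\uin(q)$ can apply. By Lemma~\ref{l:words}, $\unf p$ is inert iff $\sigma(w(q))$ is clean, where $\sigma$ is the morphism of $\es xt$. By Lemma~\ref{l:prop}, and since $\sigma$ fixes $\bullet$, this holds iff $w(q)$ is clean and $[w(q)]$ satisfies (a), (b), or (c). The first condition means $\uin(q)$, by Lemma~\ref{l:words}.1 and the i.h. By Lemma~\ref{l:words}.3, conditions (a), (b), and (c) are the three provisos for deriving $\uin(p)$.\qedhere
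\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Items 2 and 3 are equivalent by Lemma~\ref{l:words}.1, and items 3 and 4 by Proposition~\ref{p:pred}. In the amended calculus, items 1 and 2 are equivalent by Theorem~\ref{thm:step}. It remains to transfer this last equivalence to the literal calculus.

\para{If $w(p)$ contains $\bullet$, then $p$ has a literal step}
It has an amended step, so it suffices to show that amended contexts are literal contexts of the same family. Describe an index $(U,A)$ by the pair of sets $N=U\cup A$ and $A$. We claim that the rules of an amended derivation also form a literal derivation, with the same $N$ and with a subset of $A$.

For term contexts, \eqref{eq:lit} and \eqref{eq:am} give the same $N$, and \eqref{eq:lit} gives a subset of $A$. Every side condition is a conjunction of conditions $x\in N$, $x\notin N$, and $x\notin A$, so it survives shrinking $A$. In every rule, the new $N$ does not depend on the old $A$, and the new $A$ is monotone in the old $A$ and in $\av(H)$. The claim follows by induction on the derivation.

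\para{If $p$ has a literal step, then $w(p)$ contains $\bullet$}
Let $p=P\pl s$, with $o$ as in point 1 (resp.\ point 2) of Theorem~\ref{thm:key}, and let $P$ be a literal multiplicative (resp.\ exponential) context. We show, by induction on the derivation of $P$, that $w(p)$ has an (applied) letter of origin $o$.
\begin{itemize}
\item \emph{Rules $\MAX$ and $\EAXa$}: this is Lemma~\ref{l:term}.1.
\item \emph{Propagation rules}: the letter given by the i.h.\ survives $\sigma$, as seen in Case 1 of the proof of Theorem~\ref{thm:key}.
\item \emph{Rules $\MHER$, $\EAXb$, and $\ENA$}: here $p=q\es xt$. The i.h.\ for the premise gives a letter $x$ or $x^@$ in $w(q)$, and it gives $x^@$ in the case of $\ENA$. The block replacing it contains the required letter.
\end{itemize}
If there is a step at $o$, then $o$ is a candidate, and this letter is a $\bullet$ by \eqref{eq:orig}.
\end{proof}

\end{document}
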